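\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\bcurl}{\operatorname{\mathbf{curl}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Th}{\mathcal T_h}
\newcommand{\Sh}{\mathcal S_h}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\Yo}{\mathring Y}
\newcommand{\Vo}{\mathring V}
\newcommand{\EE}{\boldsymbol E}
\newcommand{\BB}{\boldsymbol B}
\newcommand{\HH}{\boldsymbol H}
\newcommand{\JJ}{\boldsymbol J}
\newcommand{\CC}{\mathbf C}

\begin{document}

\begin{center}
{\LARGE\bf $H(\dv)$ and $H(\bcurl)$-conforming elements\\[4pt] with orthonormal local bases}
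\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm
\begin{center}{\bf Abstract}\end{center}
On general polygonal and polyhedral meshes, and for every order $k$, we construct exact sequences of $H^1$, $H(\bcurl)$, $H(\dv)$ and $L^2$-conforming spaces, each of which has a locally supported $L^2$-orthonormal basis. All mass matrices of the Galerkin method are then identity matrices, with no quadrature and no stabilization. To leading order in $k$ the local spaces are no larger than the polynomials that they contain, and they satisfy the usual $k^2/h$ inverse inequality. As a consequence we obtain an explicit, energy and charge conserving scheme of arbitrary order in space for Maxwell's equations. We also give a Virtual Element variant that needs only polynomial integrals, and whose time step does not depend on the size or shape of faces and edges.

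\vskip0.7cm

\section{Introduction}

Virtual Elements appeared in \cite{volley} as a way of carrying conforming Galerkin methods over to polygons and polyhedra. Beir\~ao da Veiga, Brezzi, Marini and Russo \cite{BBMR} then built face and edge spaces, whose functions solve local div-curl systems, and arranged them in exact sequences that generalize those of N\'ed\'elec, Raviart--Thomas and Brezzi--Douglas--Marini (see \cite{AFW}). For the later theory of these sequences, and of their fully discrete relatives, see for instance \cite{BMM,BDDH,CDL,DHH}.

All these constructions lose one property of the oldest discrete de Rham sequence, the one behind Yee's scheme \cite{Yee}: their mass matrices are not diagonal. Hence each time step for Maxwell's equations requires a global linear solve, discrete adjoint operators are not local, and fluxes cannot be eliminated locally from mixed methods.

The classical remedy is mass lumping by quadrature. It works at all orders on quadrilaterals and hexahedra \cite{CM,AKLY}. On tetrahedra it has advanced one order at a time: see \cite{GMV} for nodal elements up to degree four, and \cite{EJ,ER} for edge elements up to second order. Local adjoint operators were obtained at low order in \cite{WY,LW}, and \cite{Hel} shows that the Gauss--Lobatto approach has no direct analogue on triangles. Explicit schemes of arbitrary order do exist \cite{CE,WKCS,CPG}, but they are not Galerkin methods in a single conforming exact sequence.

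The purpose of this paper is to show that the difficulty can be removed altogether. For every $k$, in every dimension, and on every mesh that satisfies the assumptions of \cite{BBMR}, there is a stable conforming exact sequence that contains the polynomials of degree $k$ and in which every space has an \emph{exactly orthonormal} basis attached to vertices, edges, faces and elements (Theorem~\ref{main}). Orthonormality can be imposed with respect to any elementwise constant material tensors. On a polyhedron, the edge and face spaces have dimension $\dim(\PP_k)^3+O(k^2)$. The shape functions are piecewise polynomials of degree $O(k)$, and on simplicial meshes they are polynomials. We know of no earlier conforming sequence with orthonormal local bases, even on tetrahedra.

The construction starts from a Galerkin version of the div-curl systems of \cite{BBMR}, solved cell by cell as in \cite{Chr,DB}. We enlarge the set of admissible right-hand sides until the extension from the boundary of a cell becomes a multiple of an isometry. The idea that added interior functions can make neighbouring basis functions orthogonal is due to Donovan, Geronimo and Hardin \cite{DGH1,DGH2}, who used it for scalar wavelets. Two further points are needed here. First, the added functions must not spoil exactness or stability. We take them orthogonal to the exact interior fields, and this decouples the spaces of the sequence from each other. Second, their degree must stay proportional to $k$. This follows from an inverse trace inequality for solutions of the div-curl systems.

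These shape functions have to be computed by local linear algebra, which Virtual Element Methods are designed to avoid. We therefore also give a variant that uses only degrees of freedom. It is no longer an exact Galerkin method, but its mass matrices are still diagonal, and it tolerates arbitrarily small or thin faces.

The paper is arranged as follows. Section~\ref{s:not} fixes the notation and Section~\ref{s:thin} provides an extension lemma. The elements are built in Section~\ref{s:el} and assembled into exact sequences in Section~\ref{s:seq}. Section~\ref{s:max} treats Maxwell's equations and Section~\ref{s:vem} the virtual variant. The last section lists what remains open.

\section{Notation, Assumptions, and Standard Tools}\label{s:not}

Let $\Omega\subset\R^n$ be a bounded Lipschitz polytope and $\Th$ a decomposition of $\Omega$ into polytopes $P$. A \emph{cell} is an element or one of its faces of any dimension. Cells are closed and flat, their relative interiors are disjoint, and the boundary of a cell is a union of cells. The diameter of a cell $\sigma$ is $h_\sigma$, and $h=\max h_P$. Up to the end of Section~\ref{s:max} we assume the following, for a fixed $\rho>0$.
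\begin{itemize}
\item[(A)] There is a conforming simplicial mesh $\Sh$ such that every cell $\sigma$ of dimension $r\ge1$ is star-shaped with respect to an $r$-ball of radius $\rho h_\sigma$, and is a union of $r$-simplices of $\Sh$, each containing an $r$-ball of radius $\rho h_\sigma$.
\end{itemize}
The assumptions of \cite[Section 2]{BBMR} imply (A): join the centre of the disk or ball of each cell to its boundary. A shape-regular simplicial mesh satisfies (A) with $\Sh=\Th$. By (A), an element contains a bounded number of simplices and cells, and those of positive dimension have comparable diameters.

We use differential forms, so as to treat all spaces at once. For $n=3$, forms of degree $\ell=0,1,2,3$ correspond to the vertex, edge, face and volume spaces. The derivative $\dd$ is then $\mathbf{grad}$, $\bcurl$ or $\dv$, and the trace $\tr$ is the value, the tangential part or the normal component. We write $\PP_k\Lambda^\ell$ for the $\ell$-forms with polynomial coefficients of degree at most $k$, and we take $k\ge1$.

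On each element, and for each $\ell$, we are given a constant symmetric positive definite matrix $\varepsilon_\ell$ with condition number at most $1/\rho$. It may jump arbitrarily between elements. On cells of lower dimension we set $\varepsilon_\ell=I$. We write
\[
(u,v)_\sigma=\int_\sigma\varepsilon_\ell u\cdot v,\qquad \|v\|_\sigma^2=(v,v)_\sigma,\qquad \|g\|_{\partial\sigma}^2=\sum_{\tau}\|g\|_\tau^2 ,
\]
where $\tau$ runs over the cells of $\partial\sigma$ of dimension $\dim\sigma-1$. On a vertex the integral is the value. Unless otherwise stated, $C$ depends only on $n$ and $\rho$, while $C_k$ may depend on $k$ as well.

Let $Y_m^\ell(D)$ be the conforming finite element space $\mathcal P_m^-\Lambda^\ell$ of \cite{AFW} on the part of $\Sh$ lying in $D$, where $D$ is a cell, the boundary of a cell, or $\Omega$. Its members are piecewise polynomials of degree at most $m$, and it contains all conforming piecewise polynomials of degree $m-1$. The subspace of $Y_m^\ell(\sigma)$ with zero trace on $\partial\sigma$ is $\Yo_m^\ell(\sigma)$. We recall three facts.
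\begin{itemize}
\item[(K1)] \cite{AFW,Chr} Let $\dim\sigma=r$. The trace maps $Y^\ell_m(\sigma)$ onto $Y^\ell_m(\partial\sigma)$. For $\ell<r$ the kernel of $\dd$ in $\Yo_m^\ell(\sigma)$ is $\dd\Yo_m^{\ell-1}(\sigma)$, which is $\{0\}$ for $\ell=0$. The space $\dd\Yo_m^{r-1}(\sigma)$ consists of the members of $Y_m^r(\sigma)$ with zero integral.
\item[(K2)] \cite{Schwab} Let $v$ be a polynomial form of degree $m\ge1$ on a shape-regular simplex $t$ of unit size, and $s$ a subsimplex of codimension $c$. Then $\|\dd v\|_t\le Cm^2\|v\|_t$ and $\|\tr v\|_s\le Cm^c\|v\|_t$.
\item[(K3)] \cite{CW} There are projections $\pi_h$ from $L^2$ onto $Y_m^\ell(\Omega)$ that commute with $\dd$ and are bounded independently of $h$. The same holds for the spaces with zero trace on $\partial\Omega$.
\end{itemize}

\section{Thin Extensions}\label{s:thin}

In this section and the next, $\sigma$ is a cell of dimension $r\ge1$. We scale so that $h_\sigma=1$ and so that each $\varepsilon_\ell$ has norm one on $\sigma$; this does not affect orthogonality. The subscript $\sigma$ is dropped from norms and scalar products.

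\begin{lemma}\label{thin}
Let $\ell<r$, $M\ge m\ge1$ and $g\in Y_m^\ell(\partial\sigma)$. There is $u\in Y^\ell_{m'}(\sigma)$, with $m'\le CM$, such that
\[
\tr u=g,\qquad \|u\|\le CM^{-1}\|g\|_{\partial\sigma},\qquad \|\dd u\|\le CM\|g\|_{\partial\sigma}.
\]
\end{lemma}

\begin{proof}
The formula $\psi(\sin^2\vartheta)=\big(\sin M\vartheta/(M\sin\vartheta)\big)^{2r}$ defines a polynomial of degree $r(M-1)$ with $\psi(0)=1$ and $0\le\psi(y)\le\min\{1,(M^2y)^{-r}\}$ on $[0,1]$. Hence
\begin{equation}\label{psi}
\int_0^1\psi(y)^2y^{c-1}\,dy\le CM^{-2c}\qquad(1\le c\le r).
\end{equation}
Let $\lambda_a$ be the hat function of the vertex $a$ of $\Sh$. For a $j$-simplex $s\subset\partial\sigma$ put $\lambda_s=\sum_{a\in s}\lambda_a$, and define $\pi_s=\lambda_s^{-1}\sum_{a\in s}\lambda_a\,a$, a map from $\{\lambda_s>0\}$ to $s$. If $g_s$ is a polynomial $\ell$-form on $s$ of degree at most $\nu$ (with $\nu\ge1$) and has zero trace on $\partial s$, set
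\[
E_sg_s=\psi(1-\lambda_s)\,\lambda_s^{\nu+2\ell}\,\pi_s^*g_s .
\]
The power of $\lambda_s$ clears all denominators. Thus $E_sg_s$ is a polynomial expression in the $\lambda_a$ and $\dd\lambda_a$ that vanishes where $\lambda_s=0$. In particular it is a conforming piecewise polynomial of degree at most $rM+\nu+2\ell$.

Its trace on $s$ is $g_s$. Its trace on a simplex that does not contain $s$ is zero, because $\pi_s$ maps such a simplex into $\partial s$. On a simplex $t\supset s$ of dimension $j+c$ we have $|D\pi_s|\le C/\lambda_s$, so that $|E_sg_s|\le C\psi(1-\lambda_s)\,|g_s\circ\pi_s|$. For $c\ge1$, write $t$ as the join of $s$ and the opposite face, with parameter $y=1-\lambda_s$. The volume element carries the factor $y^{c-1}(1-y)^j$, and \eqref{psi} gives
\begin{equation}\label{Es}
\|\tr_t E_sg_s\|_t\le CM^{-c}\|g_s\|_s .
\end{equation}
This is also true for $c=0$.

Now put $g^\ell=g$ and, for $j=\ell,\dots,r-1$,
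\[
u^j=\sum_{s\subset\partial\sigma,\ \dim s=j}E_s(\tr_sg^j),\qquad g^{j+1}=g^j-\tr u^j .
\]
By induction $g^j$ has degree at most $CM$, and has zero trace on all boundary simplices of dimension less than $j$. By (K2), $\|\tr_sg^j\|_s\le CM^{r-1-j}\|g^j\|_{\partial\sigma}$. Then \eqref{Es} gives
\[
\|u^j\|\le CM^{-1}\|g^j\|_{\partial\sigma},\qquad \|g^{j+1}\|_{\partial\sigma}\le C\|g^j\|_{\partial\sigma}.
\]
Since $g^r=0$, we can take $u=\sum_ju^j$. The bound on $\dd u$ follows from (K2).
\end{proof}

\begin{lemma}\label{bubble}
For every $f\in Y_m^\ell(\sigma)$ there is $\beta\in\Yo^\ell_{m'}(\sigma)$, with $m'\le Cm$, such that $\|f-\beta\|\le\frac12\|f\|$.
\end{lemma}

\begin{proof}
If $\ell=r$ take $\beta=f$. Otherwise take $\beta=f-u$, where $u$ extends $\tr f$ as in Lemma~\ref{thin}. By (K2), $\|u\|\le CmM^{-1}\|f\|$, and we choose $M$ to be a large multiple of $m$.
\end{proof}

Both lemmas also hold, with the same proofs, when $\sigma$ is a single simplex of $\Sh$.

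\section{The Elements}\label{s:el}

We construct spaces $V^\ell(\sigma)$ by induction on $r=\dim\sigma$. On a vertex we take $V^0=\R$, and we put $m_0=k+1$. Assume that, with $m=m_{r-1}\ge k+1$, we have spaces
\[
\PP_k\Lambda^\ell(\tau)\subset V^\ell(\tau)\subset Y_m^\ell(\tau)
\]
on all cells $\tau$ of dimension less than $r$, and that this family is closed under $\dd$ and under traces. Set
\[
V^\ell(\partial\sigma)=\{g\in Y_m^\ell(\partial\sigma):\ \tr_\tau g\in V^\ell(\tau)\text{ for all cells }\tau\subset\partial\sigma\}.
\]
We work in $Y^\ell=Y_K^\ell(\sigma)$. The degree $K=m_r$ will be a fixed multiple of $m$, chosen in Lemma~\ref{iso}.

\subsection{The local space}

Let $Z^\ell=\dd\Yo^{\ell-1}$, with $Z^0=\{0\}$, and let $\cZ$ be the orthogonal projection onto $Z^\ell$. For $\ell<r$ let $N^\ell$ be the orthogonal complement of $Z^\ell$ in $\Yo^\ell$. By (K1), $\dd$ is an isomorphism from $N^\ell$ onto $Z^{\ell+1}$, and the orthogonal complement of $Z^r$ in $Y^r$ consists of the constant forms.

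Given \emph{any} subspaces $W^\ell\subset N^\ell$ for $0\le\ell<r$, and with $W^{-1}=W^r=\{0\}$, we define
\begin{equation}\label{defV}
V^\ell(\sigma)=\{v\in Y^\ell:\ \tr v\in V^\ell(\partial\sigma),\ \ \cZ v\in\dd W^{\ell-1},\ \ \cZ\dd v\in\dd W^\ell\}.
\end{equation}
For $\ell=r$ only the middle condition is present. It is immediate that $\dd V^\ell(\sigma)\subset V^{\ell+1}(\sigma)$. Moreover $\PP_k\Lambda^\ell\subset V^\ell(\sigma)$ for all $\ell$, provided each $W^\ell$ contains
\begin{equation}\label{W0}
W_0^\ell=\{w\in N^\ell:\ \dd w\in\cZ(\PP_k\Lambda^{\ell+1})\}.
\end{equation}

\begin{remark}\rm
Take $r=3$, $\ell=1$, unit weights and $W=W_0$. The last two conditions in \eqref{defV} then say, in the Galerkin sense, that $\dv v\in\PP_{k-1}$ and $\bcurl\bcurl v\in\bcurl(\PP_k)^3$. These are the conditions that define the edge spaces of \cite{BBMR}, up to the choice of degrees.
\end{remark}

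\subsection{Degrees of freedom and unisolvence}

\begin{lemma}\label{uni}
For $\ell<r$, the map $v\mapsto(\tr v,\cZ v,\cZ\dd v)$ is an isomorphism from $V^\ell(\sigma)$ onto $V^\ell(\partial\sigma)\times\dd W^{\ell-1}\times\dd W^\ell$. For $\ell=r$, the map $v\mapsto(\int_\sigma v,\cZ v)$ is an isomorphism from $V^r(\sigma)$ onto $\R\times\dd W^{r-1}$. The inverses have norm at most $C_K$.
\end{lemma}

\begin{proof}
The case $\ell=r$ is clear. For $\ell<r$, let $u\in Y^\ell$ be an extension of the prescribed trace $g$. Every form in $Y^\ell$ with trace $g$ is uniquely written as $v=u+z+w$, with $z\in Z^\ell$ and $w\in N^\ell$. Then $\cZ v=\cZ u+z$ and $\cZ\dd v=\cZ\dd u+\dd w$. These two values can be prescribed freely, and they determine $z$ and $w$.

For the bound we need $\|u\|\le C_K\|g\|_{\partial\sigma}$ for a suitable $u$, and $\|w\|\le C_K\|\dd w\|$, where $w$ is the form of least norm in $\Yo^\ell$ with the given derivative. On a fixed triangulated cell both hold by finite dimensionality. Under (A) there are finitely many combinatorial types of triangulation. The piecewise affine map between two triangulations of the same type preserves $Y^\ell$ and $\Yo^\ell$, commutes with $\dd$ and with traces, and changes norms by bounded factors. Hence the constants are uniform.
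\end{proof}

For $\ell<r$ and $g\in V^\ell(\partial\sigma)$, let $\cH g$ be the form with degrees of freedom $(g,0,0)$. It does not depend on the spaces $W$. Both $\cH g$ and $W^\ell$ are orthogonal to $Z^\ell$, and therefore
\begin{equation}\label{split}
V^\ell(\sigma)=\big(\cH V^\ell(\partial\sigma)+W^\ell\big)\oplus\dd W^{\ell-1}\qquad\text{(orthogonal sum)}.
\end{equation}
So $W^{\ell-1}$ has no effect on the smallest norm of an extension of $g$ in $V^\ell(\sigma)$. This will allow us to choose each $W^\ell$ separately.

\subsection{An inverse trace inequality}

The point of the next lemma is that its constant involves the boundary degree $m$ and not $K$.

\begin{lemma}\label{invtr}
There are $c_1,c_2$, depending only on $n$ and $\rho$, such that for $K\ge c_1m$ and $\ell<r$
\[
\|g\|_{\partial\sigma}\le c_2\,m\,\|\cH g+w\|\qquad\text{for all }g\in V^\ell(\partial\sigma),\ w\in W_0^\ell .
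\]
\end{lemma}

\begin{proof}
Let $v=\cH g+w$. By \eqref{W0} there is $q\in\PP_k\Lambda^{\ell+1}$ with $\cZ\dd v=\cZ q$. Let $\delta$ be the formal adjoint of $\dd$ for the weighted products. Since the weights are constant, $f=\delta q$ belongs to $\PP_k\Lambda^\ell$, and
\begin{equation}\label{gal}
(\dd v,\dd\beta)=(q,\dd\beta)=(f,\beta)\qquad\text{for all }\beta\in\Yo^\ell .
\end{equation}
We take $c_1$ so large that the two test functions used next belong to $\Yo^\ell$.

First take $\beta$ from Lemma~\ref{bubble}. By (K2), $\frac12\|f\|^2\le(f,\beta)\le Cm^2\|\dd v\|\,\|f\|$, so that $\|f\|\le Cm^2\|\dd v\|$. Next take $\beta=v-u$, where $u$ extends $g$ as in Lemma~\ref{thin} with $M=m$. Then $\|\dd v\|^2=(\dd v,\dd u)+(f,v-u)$, and we obtain
\begin{equation}\label{cacc}
\|\dd v\|\le C\big(m\|g\|_{\partial\sigma}+m^2\|v\|\big).
\end{equation}

On each $(r-1)$-simplex of $\partial\sigma$, apply Lemma~\ref{bubble} to the Hodge star of $g$. The resulting forms have zero trace on the boundaries of these simplices. They therefore glue to a conforming $(r-1-\ell)$-form $\phi_0$ on $\partial\sigma$, of degree at most $Cm$, with
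\[
\int_{\partial\sigma}g\wedge\phi_0\ge\tfrac12\|g\|^2_{\partial\sigma},\qquad\|\phi_0\|_{\partial\sigma}\le\tfrac32\|g\|_{\partial\sigma}.
\]
(For $r=1$ take $\phi_0=\pm g$.) Extend $\phi_0$ to a form $\phi$ by Lemma~\ref{thin}, with $M\ge Cm$. The degree of $\phi$ is irrelevant, since we use only the Stokes formula:
\[
\tfrac12\|g\|_{\partial\sigma}^2\le\Big|\int_\sigma\dd v\wedge\phi\Big|+\Big|\int_\sigma v\wedge\dd\phi\Big|
\le C\big(M^{-1}\|\dd v\|+M\|v\|\big)\|g\|_{\partial\sigma}.
\]
By \eqref{cacc},
\[
\|g\|_{\partial\sigma}\le C\frac mM\|g\|_{\partial\sigma}+C\Big(\frac{m^2}M+M\Big)\|v\|.
\]
Choosing $M$ to be a large multiple of $m$ concludes the proof.
\end{proof}

\subsection{The enhanced space}

We can now choose the spaces $W^\ell$. Put $\omega=(c_2m)^{-2}$.

\begin{lemma}\label{iso}
There is an integer $c_3$, depending only on $n$ and $\rho$, with the following property. For $K=c_3m$ and each $\ell<r$ there is a space $W_0^\ell\subset W^\ell\subset N^\ell$ such that
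\begin{equation}\label{dimW}
\dim W^\ell\le\dim W_0^\ell+\dim V^\ell(\partial\sigma),
\end{equation}
and such that the unique element $Fg$ of $\cH g+W^\ell$ orthogonal to $W^\ell$ satisfies
\begin{equation}\label{isom}
\|Fg\|^2=\omega\,\|g\|^2_{\partial\sigma}\qquad\text{for all }g\in V^\ell(\partial\sigma).
\end{equation}
\end{lemma}

\begin{proof}
All adjoints below refer to the scalar products on $\sigma$ and $\partial\sigma$. Let $F_0g$ be the element of least norm in $\cH g+W_0^\ell$, and $F_1g$ the extension of $g$ of least norm in the whole of $Y^\ell$. Then $F_0g\perp W_0^\ell$ and $F_1g\perp\Yo^\ell$. Both are orthogonal to $Z^\ell$, and they have the same trace. Hence $R=F_0-F_1$ maps $V^\ell(\partial\sigma)$ into the orthogonal complement of $W_0^\ell$ in $N^\ell$.

Lemma~\ref{invtr} gives $F_0^*F_0\ge\omega I$. Lemma~\ref{thin}, with $M$ a large multiple of $m$, gives $F_1^*F_1\le\frac12\omega I$ if $c_3$ is large. Since $F_1^*R=0$, we have
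\[
0<T:=\omega I-F_1^*F_1\ \le\ F_0^*F_0-F_1^*F_1=R^*R=:Q .
\]
In particular $Q^{-1}\le T^{-1}$, and so $T-TQ^{-1}T\ge0$.

We need some room in $N^\ell$. Let $b$ be the interior bubble of one $r$-simplex of $\sigma$. On the forms $b\,p\,\dd x_1\wedge\dots\wedge\dd x_\ell$ with $p\in\PP_{K-r-2}$, the operator $\dd$ is injective, because $\partial_{\ell+1}(bp)=0$ forces $p=0$. Thus $\dim N^\ell=\dim\dd\Yo^\ell\ge\binom{K-2}{r}$. On the other hand, $\dim W_0^\ell+2\dim V^\ell(\partial\sigma)\le Cm^r$. For large $c_3$ there is therefore a linear isometry $J$ from $V^\ell(\partial\sigma)$ into $N^\ell$ whose range is orthogonal to $W_0^\ell$ and to $\ran R$. Define
\begin{equation}\label{S}
S=RQ^{-1}T+J\,(T-TQ^{-1}T)^{1/2},\qquad W^\ell=W_0^\ell\oplus\ran(R-S).
\end{equation}
Then \eqref{dimW} holds, and
\[
S^*R=T,\qquad S^*S=TQ^{-1}T+(T-TQ^{-1}T)=T .
\]
Set $F=F_1+S=F_0-(R-S)$. The second expression shows that $Fg\in\cH g+W^\ell$. We have $F_1g\perp N^\ell$, $Sg\perp W_0^\ell$ and $S^*(R-S)=0$, so that $Fg\perp W^\ell$. Finally $F^*F=F_1^*F_1+S^*S=\omega I$.
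\end{proof}

From now on $V^\ell(\sigma)$ is the space \eqref{defV} with this choice of $K$ and $W^\ell$. This completes the induction step, with $m_r=c_3m_{r-1}$. Let $\Vo^\ell(\sigma)$ be the subspace with zero trace. It is $W^\ell\oplus\dd W^{\ell-1}$ for $\ell<r$, and the whole space for $\ell=r$. By \eqref{split}, for $\ell<r$,
\begin{equation}\label{orth}
V^\ell(\sigma)=FV^\ell(\partial\sigma)\oplus\Vo^\ell(\sigma)\qquad\text{(orthogonal sum)}.
\end{equation}

\subsection{Dimension of the space}

\begin{lemma}\label{dim}
We have $\dim V^\ell(\sigma)\le\dim\PP_k\Lambda^\ell(\sigma)+Ck^{r-1}$.
\end{lemma}

\begin{proof}
If $q$ is a polynomial form with $\delta q=0$, then $\cZ q=0$. Hence $\dim W_0^\ell\le\dim\delta(\PP_k\Lambda^{\ell+1})$. Since $\delta\delta=0$, the rank-nullity formula for $\delta$ on $\PP_k\Lambda^\ell$ gives
\[
\dim W_0^\ell+\dim W_0^{\ell-1}\le\dim\PP_k\Lambda^\ell\qquad(\ell<r).
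\]
In the same way $1+\dim W_0^{r-1}\le\dim\PP_k\Lambda^r$, because $\delta$ annihilates constants. By Lemma~\ref{uni} and \eqref{dimW}, the remaining contribution is at most $2\dim V^\ell(\partial\sigma)+\dim V^{\ell-1}(\partial\sigma)$. This is at most $Cm^{r-1}\le Ck^{r-1}$.
\end{proof}

\subsection{The global space}

With $K=m_n\le Ck$ we set
\[
V_h^\ell=\{v\in Y_K^\ell(\Omega):\ \tr_\sigma v\in V^\ell(\sigma)\text{ for every cell }\sigma\}.
\]
For each cell $\tau$ with $\dim\tau\ge\ell$, choose an orthonormal basis of $\Vo^\ell(\tau)$. Extend each of its members by zero to the other cells of dimension at most $\dim\tau$. Then extend it to the cells $\sigma$ of higher dimension, in increasing order of dimension, by applying the operator $F$ of $\sigma$ to its values on $\partial\sigma$. We say that the resulting function is \emph{attached} to $\tau$. By induction, its trace vanishes on every cell that does not contain $\tau$.

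\begin{lemma}\label{basis}
The functions so obtained form a basis of $V_h^\ell$. For every cell $\sigma$, the traces of those attached to cells contained in $\sigma$ form an orthogonal basis of $V^\ell(\sigma)$.
\end{lemma}

\begin{proof}
Given a member of $V_h^\ell$, of $V^\ell(\sigma)$ or of $V^\ell(\partial\sigma)$, we can cancel its traces cell by cell, in increasing order of dimension, by subtracting a unique combination of these functions. So they form bases.

Orthogonality follows by induction on $\dim\sigma$, and is trivial for $\dim\sigma=\ell$. Take two different functions attached to cells of $\partial\sigma$. On each facet of $\sigma$, either one of them has zero trace or they are different members of an orthogonal basis. Hence they are orthogonal on $\partial\sigma$, and by \eqref{isom} they are orthogonal on $\sigma$. The functions attached to $\sigma$ itself are orthogonal to each other by choice, and to the rest by \eqref{orth}.
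\end{proof}

\section{Exact Sequences with Orthonormal Bases}\label{s:seq}

We can now state the main result.

\begin{theorem}\label{main}
Assume {\rm(A)} and let $k\ge1$. The conforming spaces
\[
V_h^0\xrightarrow{\ \dd\ }V_h^1\xrightarrow{\ \dd\ }\cdots\xrightarrow{\ \dd\ }V_h^n
\]
form a complex with the following properties.
\begin{itemize}
\item[(i)] Each $V_h^\ell$ has a basis that is orthonormal for $\int_\Omega\varepsilon_\ell u\cdot v$. Each basis function is attached to a cell and is supported in the elements that contain this cell.
\item[(ii)] On each element, $\PP_k\Lambda^\ell\subset V^\ell(P)$ and $\dim V^\ell(P)\le\binom n\ell\binom{k+n}n+Ck^{n-1}$.
\item[(iii)] The members of $V_h^\ell$ are polynomials of degree at most $Ck$ on each simplex of $\Sh$, and $\|\dd v\|_{L^2(P)}\le Ck^2h_P^{-1}\|v\|_{L^2(P)}$.
\item[(iv)] The cohomology of the complex is that of $\Omega$. In particular, if $\Omega$ is contractible then the sequence $0\to\R\to V_h^0\to\dots\to V_h^n\to0$ is exact.
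\item[(v)] There are projections $\Pi_h$ from $L^2$ onto $V_h^\ell$ that commute with $\dd$, have norm at most $C_k$, and satisfy
\begin{equation}\label{appr}
\|w-\Pi_hw\|_{L^2}\le C_k\Big(\inf_{y\in Y_K^\ell(\Omega)}\|w-y\|_{L^2}+\|w-\Pi_k^0w\|_{L^2}\Big),
\end{equation}
where $\Pi_k^0$ is the elementwise $L^2$ projection onto $\PP_k\Lambda^\ell$.
\end{itemize}
The same holds for the subspaces with zero trace on $\partial\Omega$, with relative cohomology in {\rm(iv)} and with $y$ of zero trace in \eqref{appr}.
\end{theorem}

\begin{proof}
By Lemma~\ref{basis}, different basis functions are orthogonal on every element. Normalizing them gives (i). Property (ii) follows from \eqref{W0} and Lemma~\ref{dim}, and (iii) from $K\le Ck$ and (K2).

Applying Lemma~\ref{uni} cell by cell, we see that $v\in V_h^\ell$ is determined by the following independent data:
\begin{itemize}
\item the numbers $\int_\sigma v$, on the cells of dimension $\ell$;
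\item the pairs $(\cZ v,\cZ\dd v)\in\dd W^{\ell-1}(\sigma)\times\dd W^\ell(\sigma)$, on the cells of dimension at least $\ell$.
\end{itemize}
In these coordinates $\dd$ acts on the numbers as the cellular coboundary, by the Stokes formula, and on each pair as $(z,z')\mapsto(z',0)$. So the complex is the direct sum of the cellular cochain complex and of exact complexes. This proves (iv).

For $y\in Y_K^\ell(\Omega)$, let $I_hy\in V_h^\ell$ have as its data the numbers $\int_\sigma y$ and the orthogonal projections, on $\sigma$, of $\tr_\sigma y$ onto $\dd W^{\ell-1}(\sigma)$ and of $\tr_\sigma\dd y$ onto $\dd W^\ell(\sigma)$. By the above description of $\dd$, the operator $I_h$ is a projection that commutes with $\dd$. It acts element by element, and by (K2) and Lemma~\ref{uni} it satisfies $\|I_hy\|_{L^2(P)}\le C_k\|y\|_{L^2(P)}$. Put $\Pi_h=I_h\pi_h$, with $\pi_h$ from (K3). Since $I_h$ reproduces $\PP_k\Lambda^\ell$ on each element,
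\[
\|\pi_hw-I_h\pi_hw\|_{L^2(P)}\le C_k\|\pi_hw-\Pi_k^0w\|_{L^2(P)} .
\]
As $\pi_h$ is a bounded projection, \eqref{appr} follows.

To impose zero traces, discard the basis functions and the data that belong to cells in $\partial\Omega$. The operator $I_h$ preserves zero traces, so the proof is unchanged.
\end{proof}

For $n\le3$, and for conforming $w$ with components in $H^{k+1}(P)$ on each element, standard interpolation bounds the right-hand side of \eqref{appr} by $C_kh^{k+1}(\sum_P|w|^2_{H^{k+1}(P)})^{1/2}$. By (v), the theory of \cite{AFW2} applies for each fixed $k$. It gives uniform Poincar\'e inequalities, stable mixed methods and eigenvalue approximation without spurious modes. Property (i) adds the following.

\begin{corollary}
\begin{itemize}
\item[(a)] The orthogonal projection $P_h$ onto $V_h^\ell$ is local, and $\|P_hw\|_P\le\|w\|_{U_P}$, where $U_P$ is the union of the elements that touch $P$.
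\item[(b)] The adjoint of $\dd:V_h^\ell\to V_h^{\ell+1}$ is local.
\item[(c)] In the mixed method for Darcy flow on $V_h^{n-1}\times V_h^n$, with $\varepsilon_{n-1}$ the inverse permeability, the flux can be eliminated exactly. The resulting pressure system couples only elements that share a face.
\end{itemize}
\end{corollary}

\begin{proof}
With sums over the orthonormal basis, $P_hw=\sum(w,\varphi)\varphi$ and $\dd^*v=\sum(v,\dd\varphi)\varphi$. The functions $\varphi$ that do not vanish on $P$ are supported in $U_P$, so the bound in (a) is Bessel's inequality. For (c), a basis function of $V_h^{n-1}$ lives on one element, or on two that share a face.
\end{proof}

\begin{remark}\rm
If $\Sh=\Th$, the shape functions are polynomials on each element, and $V_h^\ell$ contains the classical conforming space of degree $k$. It then inherits all the $hp$ approximation properties of that space.
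\end{remark}

\section{An Explicit Scheme for Maxwell's Equations}\label{s:max}

For $n=3$ consider, on $[0,t_*]$,
\[
\varepsilon\,\partial_t\EE=\bcurl\HH-\JJ,\qquad\partial_t\BB=-\bcurl\EE,\qquad\HH=\mu^{-1}\BB ,
\]
with $\EE\wedge\boldsymbol n=0$ and $\BB\cdot\boldsymbol n=0$ on $\partial\Omega$. The tensors $\varepsilon,\mu$ are constant on finitely many subdomains, which the mesh resolves. For the error estimates we assume that, on each subdomain, $\EE$ and $\BB$ are restrictions of fields that are smooth on $[0,t_*]\times\R^3$.

We take $\varepsilon_1=\varepsilon$, $\varepsilon_2=\mu^{-1}$ and the spaces with zero traces, and we identify their members with coefficient vectors in the orthonormal bases. Let $\CC$ be the sparse matrix of $\bcurl:V_h^1\to V_h^2$, and $j(t)$ the vector of the moments $\int_\Omega\JJ\cdot\varphi$. The Galerkin method with leapfrog time stepping reads
\begin{equation}\label{leap}
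b^{i+1/2}=b^{i-1/2}-\Delta t\,\CC e^i,\qquad e^{i+1}=e^i+\Delta t\,\big(\CC^Tb^{i+1/2}-j(t_{i+1/2})\big),
\end{equation}
where $t_i=i\Delta t$. No linear system has to be solved. Since $\dd\dd=0$, the divergence of $b^{i+1/2}$ does not depend on $i$. Likewise $\mathbf G^T(e^{i+1}-e^i)=-\Delta t\,\mathbf G^Tj(t_{i+1/2})$, where $\mathbf G$ is the matrix of the gradient; this is conservation of charge. The next lemma is classical.

\begin{lemma}\label{lf}
Let $\Delta t\|\CC\|\le1$. For $j=0$ the scheme conserves $|e^i|^2+b^{i-1/2}\cdot b^{i+1/2}$. Moreover, let $e(t)$ and $b(t)$ have bounded third derivatives, and suppose that
\[
|\dot b+\CC e|+|\dot e-\CC^Tb+j|+|e^0-e(0)|+|b^{1/2}-b(t_{1/2})|\le\eta .
\]
Then $|e^i-e(t_i)|+|b^{i-1/2}-b(t_{i-1/2})|\le C(\eta+\Delta t^2)$ for $0<t_i\le t_*$, where $C$ depends only on $t_*$ and on the bound for the third derivatives.
\end{lemma}

\begin{proof}
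Let $\mathcal E(e,b)=|e|^2+|b|^2-\Delta t\,\CC e\cdot b$. It lies between $\frac12$ and $\frac32$ times $|e|^2+|b|^2$. For $b'=b-\Delta t\,\CC e$ and $e'=e+\Delta t\,\CC^Tb'$,
\[
\mathcal E(e',b')=|b'|^2+e'\cdot e=|e|^2+b'\cdot b=\mathcal E(e,b).
\]
So one step is an isometry for the norm $\mathcal E^{1/2}$. By Taylor's formula, the values $e(t_i)$, $b(t_{i-1/2})$ satisfy \eqref{leap} up to defects of size $C\Delta t(\eta+\Delta t^2)$. Summing the defects gives the estimate.
\end{proof}

\begin{theorem}\label{maxthm}
There is $c>0$, depending only on $\rho$, such that \eqref{leap} is stable for
\[
\Delta t\le c\,k^{-2}\min_Ph_P\big(\lambda_{\min}(\varepsilon|_P)\,\lambda_{\min}(\mu|_P)\big)^{1/2}.
\]
If $e^0=\Pi_h\EE(0)$ and $b^{1/2}=\Pi_h\BB(t_{1/2})$, then
\[
\|\EE(t_i)-e^i\|_{L^2}+\|\BB(t_{i-1/2})-b^{i-1/2}\|_{L^2}\le C'(h^{k+1}+\Delta t^2),
\]
where $C'$ depends on $k$, $\rho$ and the problem, but not otherwise on the mesh.
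\end{theorem}

\begin{proof}
By Theorem~\ref{main}(iii), the restriction on $\Delta t$ gives $\Delta t\|\CC\|\le1$. Apply Lemma~\ref{lf} with $e=\Pi_h\EE$ and $b=P_h\BB$. Since $\Pi_h$ commutes with $\dd$, we have $\dot b+\CC e=(P_h-\Pi_h)\partial_t\BB$. For $v\in V_h^1$ we have $\dd v\in V_h^2$, and hence
\[
(\dot e,v)-(b,\dd v)+\int_\Omega\JJ\cdot v=(\Pi_h\partial_t\EE-\partial_t\EE,v).
\]
By \eqref{appr}, both residuals and the initial errors are $O(h^{k+1})$. So are $\EE-e$ and $\BB-b$.
\end{proof}

\section{A Virtual Variant, and Small Faces}\label{s:vem}

\subsection{A stabilization with diagonal matrix}

Consider a local Virtual Element space $X\supset\PP$ whose degrees of freedom are a boundary part $v_\partial$ and the $L^2$ projection $\Pi v$ onto a polynomial space $\PP$. The space $\widetilde V^{\rm edge}_{3,k}$ of \cite{BBMR} is an example. Let $s$ be a scalar product on the boundary degrees of freedom, scaled so that the map $\gamma:p\mapsto p_\partial$ satisfies
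\begin{equation}\label{small}
s(\gamma p,\gamma p)\le\tfrac12\|p\|_P^2\qquad\text{for all }p\in\PP .
\end{equation}
Let $\gamma^*$ be the adjoint of $\gamma$, and define
\begin{equation}\label{mP}
\begin{gathered}
z(v)=\Pi v-\gamma^*v_\partial,\qquad G=I-\gamma^*\gamma,\\
m_P(u,v)=s(u_\partial,v_\partial)+\big(G^{-1}z(u),z(v)\big)_P .
\end{gathered}
\end{equation}

\begin{lemma}\label{stab}
For $p\in\PP$ and $v\in X$ we have $m_P(p,v)=(p,\Pi v)_P$. Moreover, with $g=(v-\Pi v)_\partial$,
\[
\|\Pi v\|_P^2+s(g,g)\le m_P(v,v)\le\|\Pi v\|_P^2+2s(g,g).
\]
\end{lemma}

\begin{proof}
Since $z(p)=Gp$, we have $m_P(p,v)=s(\gamma p,v_\partial)+(p,\Pi v-\gamma^*v_\partial)_P=(p,\Pi v)_P$. Hence $m_P(v,v)=\|\Pi v\|_P^2+m_P(v-\Pi v,v-\Pi v)$. The last term equals $s(g,g)+(G^{-1}\gamma^*g,\gamma^*g)_P$. By \eqref{small}, $\|G^{-1}\|\le2$ and $\|\gamma^*\|^2\le\frac12$.
\end{proof}

So $m_P$ is consistent, and is within a factor two of the usual stabilized product. Now use $z(v)$ in place of $\Pi v$ as the interior unknown; this is a change of variables inside one element. If $s$ does not couple different cells, the assembled matrix has one diagonal block for each cell. A change of basis within each block turns it into the identity.

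\subsection{The Degrees of Freedom}

We take $n=3$ and replace (A) by the following assumption.
\begin{itemize}
\item[(B)] Every element contains a ball of radius $\rho h$ and has at most $1/\rho$ faces, edges and vertices.
\end{itemize}
Nothing is required of the size or shape of faces and edges, and cells need not be star-shaped. In the rest of this section, constants may depend on $k$, $\rho$ and the problem.

On a cell $\sigma$ of dimension $r$ let $M^a(\sigma)=\PP_{k+2-a}\Lambda^a(\sigma)$. A discrete $\ell$-form $v$ is a family of linear functionals $v_\sigma$ on $M^{r-\ell}(\sigma)$, one for each cell with $r\ge\ell$. The interpolant of a form $w$ is given by $(Iw)_\sigma(q)=\int_\sigma w\wedge q$. For $\ell=1$ these are the moments of degrees $k+2$, $k+1$ and $k$ on edges, faces and elements. They are the degrees of freedom of a variant of the edge spaces of \cite{BBMR}; compare also \cite{BDDH}. The derivative is defined by the Stokes formula,
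\begin{equation}\label{dvem}
(\dd v)_\sigma(q)=\sum_{\tau}\pm\,v_\tau(\tr q)-(-1)^\ell v_\sigma(\dd q),
\end{equation}
where $\tau$ runs over the facets of $\sigma$ and the signs are the relative orientations. Direct substitution gives $\dd I=I\dd$ and $\dd\dd=0$. On an element, $v_P$ determines the projection $\Pi v$ onto $\PP=\PP_{k+\ell-1}\Lambda^\ell$. Boundary conditions are imposed by setting $v_\sigma=0$ for $\sigma\subset\partial\Omega$.

By John's theorem there is an affine map $A_\sigma$ from $\R^r$ onto the plane of $\sigma$ such that $A_\sigma^{-1}(\operatorname{conv}\sigma)$ lies between the balls of radii $1$ and $r$ about the origin. Let $|q|_\sigma$ be the $L^2$ norm of $A_\sigma^*q$ on the unit ball, and $|v_\sigma|$ the dual norm. Then
\begin{equation}\label{john}
|\dd q|_\sigma+|\tr_\tau q|_\tau\le C|q|_\sigma,\qquad|(Iw)_\sigma|\le Ch^\ell\|w\|_{L^\infty(\sigma)} .
\end{equation}
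Indeed, all norms on polynomials of a fixed degree are equivalent, $A_\sigma^{-1}A_\tau$ maps the unit ball into the ball of radius $r$, and the linear part of $A_\sigma$ has norm at most $h$. On an element, (B) also gives $\|\Pi v\|_P\simeq h^{3/2-\ell}|v_P|$.

We use \eqref{mP}, identifying $p$ with $Ip$, and with
\[
s(v_\partial,v_\partial)=\theta\,h^{3-2\ell}\sum_{\sigma\subset\partial P}|v_\sigma|^2 .
\]
By \eqref{john} and (B), condition \eqref{small} holds for a fixed $\theta>0$. Let $m=\sum_Pm_P$ and $\|v\|_h^2=m(v,v)$.

\subsection{The scheme}

In orthonormal bases for $m$ we obtain \eqref{leap} again. Now $\CC$ is the matrix of \eqref{dvem}, and $j$ represents $v\mapsto\int_\Omega\JJ\cdot\Pi v$. Energy and charge are conserved as before.

\begin{theorem}\label{vemthm}
Assume {\rm(B)}. There is $c>0$, independent of the sizes and shapes of faces and edges, such that the scheme is stable for $\Delta t\le ch$. If $e^0=I\EE(0)$ and $b^{1/2}=I\BB(t_{1/2})$, then
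\[
\|\EE(t_i)-\Pi e^i\|_{L^2}+\|\BB(t_{i-1/2})-\Pi b^{i-1/2}\|_{L^2}\le C(h^{k+1}+\Delta t^2),
\]
and $C$ is also independent of these sizes and shapes.
\end{theorem}

\begin{proof}
By Lemma~\ref{stab} and \eqref{small},
\begin{equation}\label{equiv}
m_P(v,v)\simeq\|\Pi v\|_P^2+s(v_\partial,v_\partial)\simeq h^{3-2\ell}\sum_{\sigma\subset P}|v_\sigma|^2 .
\end{equation}
By \eqref{dvem} and \eqref{john} we get $\|\dd v\|_h\le Ch^{-1}\|v\|_h$, which proves stability. Consistency of $m_P$, together with \eqref{john} and \eqref{equiv}, gives for every $p\in\PP$
\begin{equation}\label{cons}
|m_P(Iw,v)-(w,\Pi v)_P|\le Ch^{3/2}\|w-p\|_{L^\infty(P)}\,m_P(v,v)^{1/2}.
\end{equation}

We apply Lemma~\ref{lf} with $e=I\EE$ and $b=I\BB$. Then $\dot b+\dd e=0$, and it remains to bound
\[
\mathcal R(v)=m(I\partial_t\EE,v)-m(I\BB,\dd v)+\int_\Omega\JJ\cdot\Pi v .
\]
Let $p_P$ be the Taylor polynomial of $\HH$ of degree $k+1$ at a point of $P$. There are $O(h^{-3})$ elements, and the degree of $\PP$ is $k$ for $\ell=1$ and $k+1$ for $\ell=2$. So \eqref{cons} and the equation $\varepsilon\partial_t\EE+\JJ=\bcurl\HH$ give\[
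\mathcal R(v)=\sum_P\int_P\big(\bcurl p_P\cdot\Pi v-p_P\cdot\Pi\dd v\big)+O\big(h^{k+1}\|v\|_h+h^{k+2}\|\dd v\|_h\big).
\]
By \eqref{dvem}, the sum over elements equals $\sum_f\pm v_f\big(\tr(p_P-p_{P'})\big)$, where $f$ runs over the interior faces and $P,P'$ are the two elements at $f$.

The smooth extensions of $\HH$ from $P$ and from $P'$ have the same tangential part on $f$. In the plane of $f$, the difference of these tangential parts therefore vanishes to infinite order at the points of $f$. Hence $\tr(p_P-p_{P'})=O(h^{k+2})$ on the convex hull of $f$, and $|\tr(p_P-p_{P'})|_f\le Ch^{k+3}$. By \eqref{equiv} and the Cauchy--Schwarz inequality, $\sum_f|v_f|\le Ch^{-2}\|v\|_h$. Altogether $|\mathcal R(v)|\le Ch^{k+1}\|v\|_h$.

Finally, $\|\Pi v\|_{L^2}\le C\|v\|_h$, and $\Pi I\EE$ and $\Pi I\BB$ are elementwise $L^2$ projections, with errors $O(h^{k+1})$. The estimate follows from Lemma~\ref{lf}.
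\end{proof}

\section{Some Comments on Further Cases}

The constant $c_3$ of Lemma~\ref{iso} has not been optimized, and we report no numerical experiments. In a computation $c_3$ is not needed. On each cell one can take $\omega$ to be the smallest eigenvalue of $F_0^*F_0$, and increase $K$ until $F_1^*F_1<\omega I$ and the isometry $J$ exists. Formula \eqref{S} then gives the enhanced space. Good low-order elements, with as few added functions as possible, remain to be found.

The bounds in parts (ii) and (iii) of Theorem~\ref{main} are explicit in $k$, but we have not shown that the projections in part (v) are bounded uniformly in $k$. We also used that the weights are constant on each element, in Lemmas~\ref{invtr} and~\ref{dim}. Variable coefficients and curved cells need a replacement for these two lemmas. In Section~\ref{s:vem} the degrees on faces and edges were chosen to keep the proof short, and they can probably be lowered.

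Finally, the algebra of Lemma~\ref{iso} uses little more than the density of interior fields in $L^2$. It is natural to try it on the Stokes and elasticity complexes.

\begin{thebibliography}{99}

\bibitem{AKLY} I. Ambartsumyan, E. Khattatov, J.~J. Lee, I. Yotov, \emph{Higher order multipoint flux mixed finite element methods on quadrilaterals and hexahedra}, Math. Models Methods Appl. Sci. 29 (2019).

\bibitem{AFW} D.~N. Arnold, R.~S. Falk, R. Winther, \emph{Finite element exterior calculus, homological techniques, and applications}, Acta Numer. 15 (2006).

\bibitem{AFW2} D.~N. Arnold, R.~S. Falk, R. Winther, \emph{Finite element exterior calculus: from Hodge theory to numerical stability}, Bull. Amer. Math. Soc. 47 (2010).

\bibitem{volley} L. Beir\~ao da Veiga, F. Brezzi, A. Cangiani, G. Manzini, L.~D. Marini, A. Russo, \emph{Basic principles of virtual element methods}, Math. Models Methods Appl. Sci. 23 (2013).

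\bibitem{BBMR} L. Beir\~ao da Veiga, F. Brezzi, L.~D. Marini, A. Russo, \emph{$H(\dv)$ and $H(\bcurl)$-conforming VEM}, arXiv:1407.6822.

\bibitem{BMM} L. Beir\~ao da Veiga, L. Mascotto, J. Meng, \emph{Interpolation and stability estimates for edge and face virtual elements of general order}, arXiv:2203.00303.

\bibitem{BDDH} F. Bonaldi, D.~A. Di Pietro, J. Droniou, K. Hu, \emph{An exterior calculus framework for polytopal methods}, arXiv:2303.11093.

\bibitem{CPG} M. Campos Pinto, Y. G\"u\c{c}l\"u, \emph{Broken-FEEC discretizations and Hodge Laplace problems}, arXiv:2109.02553.

\bibitem{CDL} T. Chaumont-Frelet, J. Droniou, S. Lemaire, \emph{Commuting quasi-interpolators and Maxwell compactness for a polytopal de Rham complex}, arXiv:2510.18835.

\bibitem{Chr} S.~H. Christiansen, \emph{A construction of spaces of compatible differential forms on cellular complexes}, Math. Models Methods Appl. Sci. 18 (2008).

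\bibitem{CW} S.~H. Christiansen, R. Winther, \emph{Smoothed projections in finite element exterior calculus}, Math. Comp. 77 (2008).

\bibitem{CE} E.~T. Chung, B. Engquist, \emph{Optimal discontinuous Galerkin methods for the acoustic wave equation in higher dimensions}, SIAM J. Numer. Anal. 47 (2009).

\bibitem{CM} G. Cohen, P. Monk, \emph{Gauss point mass lumping schemes for Maxwell's equations}, Numer. Methods Partial Differential Equations 14 (1998).

\bibitem{DB} L. Demkowicz, A. Buffa, \emph{$H^1$, $H(\bcurl)$ and $H(\dv)$-conforming projection-based interpolation in three dimensions}, Comput. Methods Appl. Mech. Engrg. 194 (2005).

\bibitem{DHH} X. Dong, Y. Han, Y. Huang, \emph{A virtual element exterior calculus framework}, arXiv:2611.09813.

\bibitem{DGH1} G.~C. Donovan, J.~S. Geronimo, D.~P. Hardin, \emph{Intertwining multiresolution analyses and the construction of piecewise-polynomial wavelets}, SIAM J. Math. Anal. 27 (1996).

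\bibitem{DGH2} G.~C. Donovan, J.~S. Geronimo, D.~P. Hardin, \emph{Compactly supported, piecewise affine scaling functions on triangulations}, Constr. Approx. 16 (2000).

\bibitem{ER} H. Egger, B. Radu, \emph{A second-order finite element method with mass lumping for Maxwell's equations on tetrahedra}, SIAM J. Numer. Anal. 59 (2021).

\bibitem{EJ} A. Elmkies, P. Joly, \emph{\'El\'ements finis d'ar\^ete et condensation de masse pour les \'equations de Maxwell: le cas de dimension 3}, C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997).

\bibitem{GMV} S. Geevers, W.~A. Mulder, J.~J.~W. van der Vegt, \emph{New higher-order mass-lumped tetrahedral elements for wave propagation modelling}, SIAM J. Sci. Comput. 40 (2018).

\bibitem{Hel} B.~T. Helenbrook, \emph{On the existence of explicit $hp$-finite element methods using Gauss--Lobatto integration on the triangle}, SIAM J. Numer. Anal. 47 (2009).

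\bibitem{LW} J.~J. Lee, R. Winther, \emph{Local coderivatives and approximation of Hodge Laplace problems}, Math. Comp. 87 (2018).

\bibitem{Schwab} C. Schwab, \emph{$p$- and $hp$-Finite Element Methods}, Clarendon Press, Oxford, 1998.

\bibitem{WKCS} M. Wess, B. Kapidani, L. Codecasa, J. Sch\"oberl, \emph{Mass lumping the dual cell method to arbitrary polynomial degree for acoustic and electromagnetic waves}, J. Comput. Phys. 513 (2024).

\bibitem{WY} M.~F. Wheeler, I. Yotov, \emph{A multipoint flux mixed finite element method}, SIAM J. Numer. Anal. 44 (2006).

\bibitem{Yee} K.~S. Yee, \emph{Numerical solution of initial boundary value problems involving Maxwell's equations in isotropic media}, IEEE Trans. Antennas Propag. 14 (1966).

\end{thebibliography}

\end{document}
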